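\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Arbitrary dynamics in predator-prey systems]{Arbitrary dynamics in predator-prey systems with density-dependent motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract}: We study a predator-prey system in which the motility of the predator decreases with the prey density, and ask which dynamics the motility function alone can produce. If the kinetics have a hyperbolic stable limit cycle, as in the Rosenzweig-MacArthur model, we prove that every diffeomorphism of a closed manifold is, up to an arbitrarily small $C^1$ error, the return map on an attracting invariant manifold of spatial patterns. The kinetics, the prey diffusivity and the habitat are fixed in advance. The habitat may be any interval or a generic star-shaped domain of any dimension, and the motility need only vary by an arbitrarily small fraction of its value. With one slow variable added, the same holds for the Lotka-Volterra model with large carrying capacity, although its coexistence state is linearly stable and is its only positive steady state. In particular, density-dependent motion generates chaos in both models.
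\end{quote}

\section{Introduction}
Many predators slow down or turn more often where food is plentiful. Kareiva and Odell \cite{KO} showed that this behavior leads, at the population level, to the prey-taxis system
\begin{equation}\label{KO}
\begin{cases}
u_t=\nabla\cdot(d(v)\nabla u-u\chi(v)\nabla v)+\gamma uF(v)-\theta u-\alpha u^2,\\
v_t=D\Delta v-uF(v)+f(v).
\end{cases}
\end{equation}
Here $u$ and $v$ are the predator and prey densities, $F$ is the functional response, $f$ is the prey growth rate, and $D,\gamma,\theta>0$, $\alpha\ge0$. The choice $\chi=-d'\ge0$ is known as density-suppressed motility \cite{Fu}. In a smooth bounded domain $\Omega\subset\R^n$ it gives
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta(d(v)u)+\gamma uF(v)-\theta u-\alpha u^2,&x\in\Omega,\ t>0,\\
v_t=D\Delta v-uF(v)+f(v),&x\in\Omega,\ t>0,\\
\partial_{\mathbf n}u=\partial_{\mathbf n}v=0,&x\in\partial\Omega,\ t>0.
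\end{cases}
\end{equation}

Much of the theory of \eqref{KO} concerns boundedness and convergence to constant states \cite{WSW,JW17,JW21}; see \cite{SWY} for recent progress on the related consumption system in higher dimensions. Attractive prey-taxis is generally regarded as stabilizing \cite{LHL}, and the patterns that have been constructed are mostly obtained by bifurcation from constant states (e.g.\ \cite{WSS}). Jin and Wang \cite{JW21} proved that the coexistence state of the Lotka-Volterra model is linearly stable for every motility, and concluded that this model forms no patterns. For the Rosenzweig-MacArthur model they found numerically that three choices of $d$ lead to periodic, stationary and chaotic behavior. They suggested that density-dependent motility triggers pattern formation, and left open how the motility function affects the dynamics.

We show that the motility function can produce essentially any finite-dimensional dynamics. Our hypotheses on the kinetics are the following.
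\begin{itemize}
\item[(H1)] $F,f\in C^\infty((0,\infty))$ and $F>0$.
\item[(H2)] The ODE obtained by dropping the spatial terms in \eqref{sys} has a positive periodic orbit whose nontrivial Floquet multiplier $\rho$ lies in $(0,1)$.
\end{itemize}
Let $X=[W^{1,2n}(\Omega)]^2$, and let $G$ be a $C^1$ map of a compact manifold $\cN$, possibly with boundary, into itself. We say that \eqref{sys} \emph{realizes} $G$ if there are an affine hyperplane $\Gamma\subset X$, a closed bounded set $O\subset\Gamma$ of positive, spatially nonconstant states, and a $C^1$ embedding $\iota:\cN\to O$ such that:
\begin{itemize}
\item[(a)] every solution starting in $O$ is global, positive and bounded, and the first return map $R$ to $O$ is $C^1$ and sends $O$ into its interior in $\Gamma$;
\item[(b)] $R\circ\iota=\iota\circ G$;
\item[(c)] $\operatorname{dist}(R^jw,\iota(\cN))\le C2^{-j}\operatorname{dist}(w,\iota(\cN))$ for all $w\in O$ and $j\ge1$.
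\end{itemize}
The habitat has to satisfy a nondegeneracy condition on its Neumann eigenfunctions, stated in Section \ref{s:adm}. We call such domains \emph{admissible}. The condition does not involve the coefficients of \eqref{sys}.

\begin{theorem}[Oscillatory kinetics]\label{T1}
Let $\Omega$ be admissible, let $D>0$, and assume (H1)-(H2). For every $C^1$ diffeomorphism $g$ of a closed smooth manifold $\cM$ and every $\delta>0$, there is a positive nonincreasing $d\in C^\infty([0,\infty))$ with
\begin{equation}\label{flat}
\max d\le(1+\delta)\min d
\end{equation}
such that \eqref{sys} realizes a diffeomorphism of $\cM$ that is $\delta$-close to $g$ in $C^1$.
\end{theorem}

The second result concerns kinetics that have no cycle at all.

\begin{theorem}[Lotka-Volterra kinetics]\label{T2}
Let $\Omega$ be admissible and $D,\gamma,\theta,\mu>0$. Let $F(v)=v$, $f(v)=\mu v(1-v/K)$ and $\alpha=0$, and let $g$ and $\delta$ be as above. For every sufficiently large $K$ there is a positive nonincreasing $d\in C^\infty([0,\infty))$ satisfying \eqref{flat} such that \eqref{sys} realizes an embedding of $\cM\times[-1,1]$ into its interior that is $\delta$-close to $g\times\mathrm{id}$ in $C^1$.
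\end{theorem}

For a positive function $\varrho$ on $S^{n-1}$, let $\Omega_\varrho=\{s\omega:\omega\in S^{n-1},\ 0\le s<\varrho(\omega)\}$.

\begin{theorem}[Admissible habitats]\label{T3}
Every bounded interval is admissible. If $n\ge2$, then $\Omega_\varrho$ is admissible for all $\varrho$ in a residual subset of $\{\varrho\in C^\infty(S^{n-1}):\varrho>0\}$.
\end{theorem}

Generic strongly convex habitats are therefore included. We compare these results with earlier work as follows.
\begin{itemize}
\item They yield strange attractors, and any number of coexisting stable periodic patterns, for the Rosenzweig-MacArthur kinetics simulated in \cite{JW21}. We know of no earlier proof that density-dependent motion causes chaos in \eqref{KO}. The habitat may be arbitrarily small and $D$ arbitrarily large, a regime in which large constant motility makes all solutions homogeneous \cite{CHS}.
\item With constant motility, the Lotka-Volterra coexistence state attracts all positive solutions (cf.\ \cite{JW17}). Theorem \ref{T2} shows that the condition on $D$ in the global stability theorem of \cite{JW21} cannot be removed, and that its failure allows chaos.
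\item Realizing prescribed dynamics through jets on a finite set of eigenfunctions is an idea of Pol\'a\v cik \cite{Po}, developed in \cite{DP,Va}. In those works one designs the reaction term, and usually also the domain or the linear part, and reduces near an equilibrium. Here only one monotone function of one variable is free, and we work near a cycle. That spatial transport can destabilize a homogeneous cycle is classical \cite{Mag}. The genericity argument for Theorem \ref{T3} follows \cite{PS}.
\end{itemize}

The proof uses the population cycle as a clock. We take $d$ equal to a large constant, except for variations in two thin layers at the largest and the smallest prey density of the cycle. Crossing the upper layer applies a function of the Laplacian to a small spatial perturbation. Crossing the lower layer applies a pointwise nonlinear function to it. Both functions can be prescribed almost freely, and iterating their composition produces any given map. In the Lotka-Volterra case the same two layers also return to the cycle the amplitude that it loses through the finite carrying capacity.

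Section 2 collects preliminaries, Section 3 computes the return map, and Section 4 proves the theorems. Section 5 contains the applications and describes the limits of the results.

\section{Local existence and preliminaries}
We write $\overline\phi$ for the mean of $\phi$ over $\Omega$, and $\|\phi\|^2=\overline{\phi^2}$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the positive Neumann eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\varphi_k$, and put $\phi_k=\overline{\phi\varphi_k}$. Both $\lambda_k$ and $\|\varphi_k\|_{C^3}$ grow at most polynomially in $k$, and $\lambda_k\ge ck^{2/n}$. We write $|\cdot|_s$ for the norm of $C^s(\bar\Omega)$, and $C_N^{5/2}$ for the functions in $C^{5/2}(\bar\Omega)$ with zero normal derivative. Note that $W^{1,2n}(\Omega)\subset C^{1/2}(\bar\Omega)$.

The following facts are standard; see \cite{A2,A3} for (i) and \cite{He,Lu} for (ii) and (iii).

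\begin{lemma}[Local existence]\label{LE}
Let $d$ be smooth and positive, and let the kinetics satisfy (H1) and depend smoothly on a parameter.
\begin{itemize}
\item[(i)] System \eqref{sys} generates a local semiflow on the positive states in $X$. Solutions are smooth for $t>0$, and exist as long as their values stay in a compact subset of $(0,\infty)^2$. They depend locally Lipschitz continuously on the datum and the parameter, uniformly on compact time intervals. For $t>0$ they depend smoothly on $t$, the datum and the parameter.
\item[(ii)] If $d$ is constant, the same holds with $[C(\bar\Omega)]^2$ in place of $X$, and the smooth dependence for $t>0$ holds with values in $[C_N^{5/2}]^2$.
\item[(iii)] The Neumann heat semigroup is bounded on $C^{1/2}$ and on $C_N^{5/2}$, and tends to the identity in $\mathcal L(C^{1/2},C^0)$ as $t\to0$. For $c>0$, $0\le t-t'\le1$ and $\phi\in C([t',t]\times\bar\Omega)$,
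\[
\Big|\int_{t'}^te^{c(t-s)\Delta}\phi(s)\,ds\Big|_{5/2}\le C_c\sup_s|\phi(s)|_{1/2}.
\]
\end{itemize}
\end{lemma}

Next, embed $\cM$ in $\R^N$, and fix a closed tubular neighborhood $\mathcal T$ with nearest point projection $\pi_0$. Let $e\in\{0,1\}$, and let $B_Y$ be the closed unit ball of a Banach space $Y$. Put
\[
O=\mathcal T\times\R^e\times B_Y,\qquad \pi(\xi,h,y)=(\pi_0\xi,h,0),\qquad \cN=\pi(O)\cong\cM\times\R^e,
\]
and let $\hat g=g\times\mathrm{id}$ on $\cN$.

\begin{lemma}\label{IM}
For every $\delta>0$ there is $\delta'>0$, independent of $Y$, with the following property. If $\|R-\hat g\circ\pi\|_{C^1(O)}<\delta'$, then $R(O)\subset\operatorname{int}O$. Moreover there are a $C^1$ map $\iota:\cN\to O$ with $\pi\iota=\mathrm{id}$ and a diffeomorphism $G$ of $\cN$, $\delta$-close to $\hat g$ in $C^1$, such that $R\iota=\iota G$ and
\begin{equation}\label{attr}
\|Rw-\iota\pi Rw\|\le\tfrac12\|w-\iota\pi w\|\quad\text{for all }w\in O.
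\end{equation}
\end{lemma}
\begin{proof}
We use the graph transform \cite{HPS}. Consider maps $\iota:\cN\to O$ with $\pi\iota=\mathrm{id}$ and $\operatorname{Lip}(\iota-\mathrm{id})\le1$. The map $G_\iota=\pi R\iota$ is Lipschitz close to $\hat g$, so it is a bi-Lipschitz homeomorphism. Put $\iota^\sharp=R\iota G_\iota^{-1}$. Then $\iota^\sharp-\mathrm{id}=(R-\pi R)\iota G_\iota^{-1}$ has Lipschitz norm $O(\delta')$.

The fibers of $\pi$ are convex and $\hat g\pi$ is constant on them, so $R$ has Lipschitz constant at most $\delta'$ on each fiber. Since $R\iota\pi w=\iota^\sharp(\pi R\iota\pi w)$, this gives
\[
\|Rw-\iota^\sharp\pi Rw\|\le C\delta'\|w-\iota\pi w\|.
\]
Thus $\iota\mapsto\iota^\sharp$ is a contraction in the supremum norm, and its fixed point satisfies \eqref{attr}. The induced transform of derivatives also contracts by the factor $C\delta'$. The fixed point is therefore $C^1$ by the fiber contraction theorem.
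\end{proof}

\section{The return map near a population cycle}
We treat two cases together.

\emph{Case A.} (H1)-(H2) hold, and $(U,V)$ is the orbit in (H2).

\emph{Case B.} The kinetics are those of Theorem \ref{T2}, with $\mu/K=\kappa\eps^2$ for a fixed $\kappa>0$. Here $(U,V)$ is any nonconstant positive periodic orbit of the ODE with $K=\infty$, and $\rho=1$. That ODE has the first integral
\[
H(u,v)=u-\mu\ln u+\gamma v-\theta\ln v.
\]

Let $T$ be the period and $(A_{ij}(t))$ the Jacobian of the ODE along the orbit. At a critical point of $V$ we have $U=f(V)/F(V)$ and $V''=-F(V)U'\ne0$. Hence the minimum $V_-$ and the maximum $V_+$ of $V$ are nondegenerate, and each is attained once per period, say at $t=0$ and $t=t_+\in(0,T)$. Let $U_\pm$ be the corresponding values of $U$, and put $c_-=V''(0)/2>0$ and $c_+=-V''(t_+)/2>0$. Fix a small $t_1>0$ such that $V'(-t_1)<0$ and $V<V_+$ on $[-t_1,t_1]$. We set
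\[
(u,v)=(U,V)(t)+\eps(p,q),\qquad \Gamma=\{(u,v)\in X:\overline v=V(-t_1)\},
\]
and start solutions on $\Gamma$ at time $-t_1$.

Let $h$ be the second component at $t=0$ of the solution of the variational ODE that equals $(\overline p,0)$ at $-t_1$. The solutions whose second component vanishes at $t=0$ are the multiples of $(U',V')$, so $h$ is a nonzero multiple of $\overline p$. We use $w=(h,p-\overline p,q)$ as coordinates on $\Gamma$, and denote by $R_\eps$ the map given by one turn around the cycle. Define
\[
e_k(t,t')=\exp\int_{t'}^t(A_{22}-D\lambda_k)\,ds,\qquad E\varphi_k=e_k(0,-t_1)\varphi_k .
\]
Let $I$ be a finite set of indices of simple eigenvalues, and $\Pi$ the orthogonal projection onto $\operatorname{span}\{\varphi_k:k\in I\}$. For $\sigma\in C_c^\infty(\R)$ put
\[
R_\sigma(w)=\big(\rho h,\ 0,\ E^{-1}\Pi\,\sigma(h+Eq)\big).
\]

In Case B we have $U_\pm=\mu$ and $\gamma V_-<\theta<\gamma V_+$. The constants
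\[
\omega_\pm=\frac{|\theta-\gamma V_\pm|}{2V_\pm^2},\qquad c_0=\int_0^T(\gamma V-\theta)V\,dt=\frac1\gamma\int_0^T(\gamma V-\theta)^2dt
\]
are positive, and we put
\[
\cQ_\sigma(w)=\omega_-\|Eq\|^2+\omega_+\sum_{k\in I}\frac{(\sigma(h+Eq)_k)^2}{e_k(T,t_+)^2}.
\]
We denote by $[H](w)$ the increment of $H(\overline u,\overline v)$ over one turn. This section proves the following lemma.

\begin{lemma}\label{key}
Let $I$, $\sigma$, a ball $\cO$ in the coordinates $w$, and $\delta>0$ be given. For every sufficiently small $\eps$ there is a smooth positive nonincreasing $d$ satisfying \eqref{flat} with the following properties. The solutions starting in $\cO$ stay $O(\eps)$-close to the cycle in $L^\infty$ for one turn, and $\|R_\eps-R_\sigma\|_{C^1(\cO)}<\delta$. In Case B, moreover,
\begin{equation}\label{pump}
\big|\eps^{-2}[H]-\cQ_\sigma+\kappa c_0\big|<\delta\quad\text{on }\cO.
\end{equation}
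\end{lemma}

Let $W\in C_c^\infty(\R\setminus\{0\})$ be even and nonnegative. Let $b\in C^\infty(\R)$ be nonincreasing, with $b'$ compactly supported and $b=0$ near $+\infty$. For large $\Lambda$ we take
\begin{equation}\label{d}
\begin{split}
d(v)&=d_\Lambda(v)+\frac{\sqrt\eps\,\Lambda}{U_-F(V_-)}\,b\Big(\frac{v-V_-}{\eps}\Big),\\
d_\Lambda(v)&=\Lambda-\frac1{U_+F(V_+)}\int_{\Lambda^2(V_+-v)}^\infty W\Big(\sqrt{\max\{y,0\}/c_+}\Big)dy.
\end{split}
\end{equation}
Both functions are smooth and nonincreasing. With $C$ independent of $\Lambda$, we have $|d_\Lambda-\Lambda|\le C$, and $d_\Lambda(v)=\Lambda$ for $v\le V_+-C\Lambda^{-2}$. So \eqref{flat} holds if $\Lambda$ is large and then $\eps$ is small.

The linearization along the cycle of the system with motility $d_\Lambda$ consists of the variational ODE for the means and, for $k\ge1$, of
\begin{equation}\label{lin}
\begin{cases}
p_k'=-\lambda_kd_\Lambda(V)p_k-\lambda_kd_\Lambda'(V)Uq_k+A_{11}p_k+A_{12}q_k,\\
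q_k'=-F(V)p_k+(A_{22}-D\lambda_k)q_k.
\end{cases}
\end{equation}

\subsection{Passage through the prey minimum}
We first let $\eps\to0$. The lower layer then acts as the jump
\begin{equation}\label{jump}
(p,q)\mapsto\Big(p+\frac{\Lambda}{F(V_-)}\Delta\cB(q),\ q\Big),\qquad \cB(z)=\int_\R b(c_-s^2+z)\,ds.
\end{equation}
Define $R^\Lambda$ by solving the linearized system on $[-t_1,T-t_1]$ with the jump \eqref{jump} at $t=0$, and then projecting onto $\{\overline q=0\}$ along $(U',V')$.

\begin{lemma}\label{Leps}
Fix $W$, $b$ and a large $\Lambda$. As $\eps\to0$, we have $R_\eps\to R^\Lambda$ in $C^1(\cO)$. The solutions $(p,q)$ are uniformly bounded in $L^\infty$. For each $t\neq0$ they converge in $L^\infty$, uniformly on $\cO$, to the solution of the linearized system with the jump.
\end{lemma}
\begin{proof}
Put $\nu=\sqrt\eps$. We split the turn at $t=\pm S\nu$, with $S$ to be fixed.

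\emph{Step 1: the outer parts.} Consider the system with motility $d_\Lambda$. Near the cycle it is semilinear for $|t|\le t_1$. By Lemma \ref{LE} and Taylor's formula, the rescaled map from $\cO$ to the state at time $-S\nu$ converges in $C^1$, with values in $[C_N^{5/2}]^2$, to the linearized flow from $-t_1$ to $0$.

By Lemma \ref{LE} and the implicit function theorem, following the flow until it meets $\Gamma$ near time $T-t_1$ defines a smooth map from a neighborhood of $(U,V)(0)$ in $[C(\bar\Omega)]^2$ into $\Gamma$. Rescaled about $(U,V)(S\nu)$, this map converges in $C^1$ on bounded sets to the linearized flow from $0$ to $T-t_1$, followed by the projection. In Case B the parameter $\kappa\eps^2$ contributes only $O(\eps)$ after rescaling.

Suppose the state at time $S\nu$ is within distance $1$ in $L^\infty$ of the state predicted by \eqref{jump}. Then $|q|_0\le Z_0$ on both outer parts, with $Z_0$ independent of $S$. Since $V(t)-V_-\ge c\min\{t^2,1\}$ during the turn, we can fix $S$ so large that the term with $b$ in \eqref{d} vanishes along these solutions for small $\eps$. We also take $S$ so large that the integral in \eqref{jump} may be restricted to $|s|\le S$ when $|z|\le Z_0$.

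It remains to show that the passage from $-S\nu$ to $S\nu$ converges to \eqref{jump} in $C^1$, as a map from the relevant bounded subset of $[C_N^{5/2}]^2$ into $[C(\bar\Omega)]^2$.

\emph{Step 2: the layer.} For $|t|\le S\nu$ the equations are
\begin{equation}\label{layer}
p_t=\Lambda\Delta p+\nu\Delta(Bp)+\nu^{-1}U\Delta B+\cK_1,\qquad q_t=D\Delta q+\cK_2,
\end{equation}
where
\[
B=\frac{\Lambda}{U_-F(V_-)}\,b\Big(\frac{V(t)-V_-}{\eps}+q\Big).
\]
Here $\cK=(\cK_1,\cK_2)$ is $\eps^{-1}$ times the difference between the reaction terms at $(u,v)$ and $(U',V')$. The functions $B$ and $Bp$ satisfy the Neumann condition.

Let $(p^0,q^0)$ be the state at $-S\nu$, and put $m(t)=1+\sup_{[-S\nu,t]}|p|_{1/2}$. As long as $|q-q^0|_2\le1$ and $m\le\nu^{-1}$, we have $|\cK|_{1/2}\le Cm$. Lemma \ref{LE}(iii) then gives $|q|_{5/2}\le Cm$, and hence $|\Delta B|_{1/2}+|Bp|_{1/2}\le Cm$. Duhamel's formula for $p$, with Lemma \ref{LE}(iii) applied to the term $\nu\Delta(Bp)$, yields
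\[
m(t)\le C+C\nu\,m(t)+\frac C\nu\int_{-S\nu}^tm(s)\,ds.
\]
By Gronwall's inequality $m\le C$, uniformly in small $\nu$. Thus $|q|_{5/2}+|q_t|_{1/2}\le C$, so $|q-q^0|_{1/2}\le C\nu$, and $|q-q^0|_2\to0$ by interpolation. The two provisional bounds therefore hold on the whole interval, and the solution exists there.

In Duhamel's formula for $p(S\nu)$, the terms $\nu\Delta(Bp)$ and $\cK_1$ contribute $O(\nu)$. In the remaining term we substitute $t=\nu s$. Since $(V(\nu s)-V_-)/\eps\to c_-s^2$ and the semigroup tends to the identity in $\mathcal L(C^{1/2},C^0)$, we obtain \eqref{jump} in the limit.

A variation $(\dot p,\dot q)$ solves
\[
\dot p_t=\Lambda\Delta\dot p+\nu\Delta(B\dot p+pB_q\dot q)+\nu^{-1}U\Delta(B_q\dot q)+\dot\cK_1,\qquad \dot q_t=D\Delta\dot q+\dot\cK_2.
\]
The coefficients $B$ and $B_q=\partial B/\partial q$ are bounded in $C_N^{5/2}$, $p$ is bounded in $C^{1/2}$, and $|\dot\cK|_{1/2}\le C(|\dot p|_{1/2}+|\dot q|_{1/2})$. The same estimates bound $|\dot p|_{1/2}+|\dot q|_{5/2}$ by a constant times its initial value, and the same passage to the limit gives the derivative of \eqref{jump}.
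\end{proof}

The function $\cB'$ is an Abel transform of $b'$. This allows us to prescribe $\cB$ while keeping $b$ monotone.

\begin{lemma}\label{Abel}
Let $\operatorname{supp}\sigma\subset(-Z,Z)$. For every sufficiently small $\vartheta>0$, the function $b$ can be chosen so that
\[
\cB(z)=-z+\vartheta\sigma(z)+\mathrm{const}\quad\text{for }|z|\le Z.
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,Z]$ and to $0$ on $[Z+1,\infty)$. Put $\psi=\zeta-\vartheta\sigma'$ and
\[
\beta(y)=-\frac{\sqrt{c_-}}\pi\int_0^\infty\frac{\psi'(y+s)}{\sqrt s}\,ds.
\]
Abel's inversion formula gives $\int_\R\beta(c_-s^2+z)\,ds=\psi(z)$. The contribution of $\zeta$ to $\beta$ is nonnegative, and positive on $(-\infty,Z]$. The contribution of $\sigma$ vanishes on $[Z,\infty)$. Hence $\beta\ge0$ on $[-Z-1,\infty)$ for small $\vartheta$. We take $-b'$ to be $\beta$ times a nonnegative cutoff that equals $1$ on $[-Z,\infty)$ and vanishes below $-Z-1$.
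\end{proof}

\subsection{Passage through the prey maximum}
We now let $\Lambda\to\infty$ in \eqref{lin}. Put
\[
z_k=\frac{F(V)p_k}{\Lambda\lambda_k},\qquad y_k=q_k-z_k,\qquad W_\Lambda(t)=-\frac{d_\Lambda'(V)UF(V)}\Lambda\ge0.
\]
The function $W_\Lambda$ is supported in $|t-t_+|\le C/\Lambda$, and $\Lambda^{-1}W_\Lambda(t_++s/\Lambda)\to W(s)$ uniformly in $s$. For $\lambda>0$, let $\Theta_W(\lambda)=y(+\infty)$, where
\begin{equation}\label{fast}
y'=-W(y+z),\qquad z'=-\lambda z+W(y+z),
\end{equation}
and $(y,z)=(1,0)$ to the left of the support of $W$.

\begin{lemma}\label{LLam}
Fix $W$. Consider \eqref{lin} on $[-t_1,0]$ or on $[0,T-t_1]$. Let $t'$ be the left endpoint and $Y_k=|y_k(t')|+|z_k(t')|$. The following hold for large $\Lambda$, with constants independent of $k$ and $\Lambda$.
\begin{itemize}
\item[(i)] $|q_k(t)|\le Ce^{-D\lambda_k(t-t')/2}Y_k$ and $\int|p_k|\,dt\le CY_k$. On a subinterval that starts at $t''$ and on which $W_\Lambda=0$, we have $\int|p_k|\,dt\le C|z_k(t'')|+CY_k/\Lambda$.
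\item[(ii)] For fixed $t>t'$ with $t\ne t_+$, we have $|p_k(t)|\le C_t\Lambda^{-1}e^{-c_t\lambda_k}Y_k$ with $c_t>0$.
\item[(iii)] For such $t$ and fixed $k$, we have $q_k(t)=e_k(t,t')\,\Theta\,y_k(t')+o(1)Y_k$ as $\Lambda\to\infty$. Here $\Theta=\Theta_W(\lambda_k)$ if $t'<t_+<t$, and $\Theta=1$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the index $k$. In the new variables \eqref{lin} reads
\begin{equation}\label{yz}
\begin{split}
z'&=-\lambda d_\Lambda(V)z+W_\Lambda q+r,\\
y'&=(A_{22}-D\lambda)q-W_\Lambda q+\lambda(d_\Lambda(V)-\Lambda)z-r,
\end{split}
\end{equation}
where $q=y+z$ and $|r|\le C|z|+C|q|/(\Lambda\lambda)$. Since $|d_\Lambda-\Lambda|\le C$, Young's inequality gives, for large $\Lambda$,
\[
(y^2+z^2)'\le\big(-D\lambda+C+CW_\Lambda\big)(y^2+z^2).
\]
As $\int W_\Lambda\,dt\le C$, it follows that $|y(t)|+|z(t)|\le Ce^{-D\lambda(t-t')/2}Y$. We also have
\[
|z|'\le-\tfrac12\Lambda\lambda|z|+\Big(W_\Lambda+\frac C{\Lambda\lambda}\Big)|q|.
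\]
Integrating this inequality gives the rest of (i). Solving it on a short fixed interval that ends at $t$ gives (ii).

By (i), $\int|z|\,dt=O(Y/\Lambda)$. Outside the support of $W_\Lambda$ we therefore have $y'=(A_{22}-D\lambda)y$, up to an error that is $o(1)Y$ in $L^1$. At the left end of that support $z=o(1)Y$. On the support, \eqref{yz} converges to \eqref{fast} in the variable $s=\Lambda(t-t_+)$. This proves (iii).
\end{proof}

\begin{lemma}\label{filter}
Let $\beta_k>0$ for $k\in I$ and $\beta_k=0$ otherwise. For all $c,\delta>0$, the function $W$ can be chosen so that $\sup_ke^{-c\lambda_k}|\Theta_W(\lambda_k)-\beta_k|<\delta$.
\end{lemma}
\begin{proof}
We have $|\Theta_W|\le\exp(2\int W)$. So pointwise convergence of $\Theta_W$, with $\int W$ bounded, implies convergence in the weighted norm.

As its width tends to zero, a bump of $W$ of mass $a\geq0$ acts as
\[
(y,z)\mapsto\big(y-a(y+z),\ z+a(y+z)\big).
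\]
A gap of length $s$ multiplies $z$ by $e^{-\lambda s}$. Start from $z=0$ and end with a gap whose length tends to infinity. Then a single bump multiplies $y$ by $1-a$, and two bumps of mass $a$ at distance $1$ multiply it by $(1-a)^2-a^2e^{-\lambda}$. For $a\in(\frac12,1]$, the root $(1-a)^2/a^2$ takes every value in $[0,1)$. We place such groups on $s<0$ and their mirror images on $s>0$. In this way $\Theta_W(\lambda)$ approximates $P(e^{-\lambda})^2$ for any real polynomial $P$ whose roots all lie in $[0,1)$.

Let $x_1>x_2>\cdots$ be the distinct values of $e^{-\lambda_k}$. Take $l$ so large that those with $k\in I$ are among $x_1,\dots,x_l$, and fix $x_*\in(x_{l+1},x_l)$. Put
\[
P(x)=x^M\Big(x_*^{-M}\prod_{j\le l}(x-x_j)+L_M(x)\Big),
\]
where $L_M$ is the polynomial of degree less than $l$ for which $P(e^{-\lambda_k})=\sqrt{\beta_k}$ whenever $e^{-\lambda_k}\ge x_l$. Its coefficients are $O(x_l^{-M})=o(x_*^{-M})$. Hence, for large $M$, all roots of $P$ lie in $[0,1)$. Finally, $|P|\le C(x_{l+1}/x_*)^M\to0$ on $[0,x_{l+1}]$.
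\end{proof}

\subsection{Proof of Lemma \ref{key}}
Choose $Z$ such that $\operatorname{supp}\sigma\subset(-Z,Z)$ and $|h+Eq|_0<Z-1$ on $\cO$. Take a small $\vartheta$, and $b$ from Lemma \ref{Abel}. Take $W$ from Lemma \ref{filter}, with $c=Dt_+/2$, high accuracy, and
\[
\beta_k=\frac1{\vartheta\,e_k(T,0)}\quad(k\in I).
\]
We then let $\Lambda\to\infty$, and finally $\eps\to0$. By Lemma \ref{Leps} it suffices to study the linearized system with the jump.

The jump does not change the means, so the first component of $R^\Lambda$ is $\rho h$. At $t=-t_1$ we have $z_k=O(|p_k|/\Lambda)$. By Lemma \ref{LLam}, the linear map $w\mapsto q(0)$ converges to $w\mapsto h+Eq$ in operator norm, with values in $C^3(\bar\Omega)$. Also $\sum_k|z_k(0-)|\le C\Lambda^{-2}\|w\|$. The jump subtracts $\cB(q(0))_k$ from $z_k$, and so
\begin{equation}\label{after}
y_k(0+)=\vartheta\,\sigma(q(0))_k-z_k(0-),\qquad z_k(0+)=q_k(0)-y_k(0+).
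\end{equation}
We apply Lemma \ref{LLam} again on $[0,T-t_1]$. The exponential factors in (i) and (ii) control the sums over $k$. It follows that $R^\Lambda$ converges in $C^1(\cO)$ to
\[
w\mapsto\Big(\rho h,\ 0,\ \sum_ke_k(T-t_1,0)\,\Theta_W(\lambda_k)\,\vartheta\,\sigma(h+Eq)_k\,\varphi_k\Big).
\]
Since $e_k(T,0)=e_k(0,-t_1)e_k(T-t_1,0)$, our choice of $W$ makes this map as close to $R_\sigma$ in $C^1(\cO)$ as we wish.

It remains to prove \eqref{pump}. Averaging the equations over $\Omega$ gives
\[
\frac d{dt}H(\overline u,\overline v)=\eps^2\Big[\Big(\frac\theta{\overline v}-\frac{\gamma\mu}{\overline u}\Big)\sum_kp_kq_k-\kappa\Big(\gamma-\frac\theta{\overline v}\Big)\overline{v^2}\Big].
\]
The turn takes time $T+O(\eps)$. By Lemma \ref{Leps}, uniformly on $\cO$,
\[
\eps^{-2}[H]\to\sum_k\int_{-t_1}^{T-t_1}\omega\,p_kq_k\,dt-\kappa c_0,\qquad\omega=\frac\theta V-\frac{\gamma\mu}U,
\]
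where $(p,q)$ now solves the linearized system with the jump.

Let $\Lambda\to\infty$. By Lemma \ref{LLam}(i), the interval $[-t_1,0]$ contributes $O(1/\Lambda)$ to the sum. On $[0,T-t_1]$ the $k$-th term is at most $CY_k^2$. By \eqref{after} these bounds have uniformly small tails, because $q(0)$ and $\sigma(q(0))$ are bounded in $H^1$. So we may pass to the limit term by term.

Fix $k$ and a small $\tau>0$. By Lemma \ref{LLam}(i)-(ii), only $[0,\tau]$ and $[t_+-\tau,t_++\tau]$ contribute in the limit. On these intervals we use
\[
Vp_kq_k=-\tfrac12(q_k^2)'+(A_{22}-D\lambda_k)q_k^2,
\]
integrate by parts, and apply Lemma \ref{LLam}(iii). Then we let $\tau\to0$. Note that $\omega/(2V)$ equals $\omega_-$ at $0$ and $-\omega_+$ at $t_+$. Writing $\sigma_k=\sigma(h+Eq)_k$, the limit of the $k$-th term is
\[
\omega_-\big((Eq)_k^2-\vartheta^2\sigma_k^2\big)+\omega_+e_k(t_+,0)^2\big(\Theta_W(\lambda_k)^2-1\big)\vartheta^2\sigma_k^2 .
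\]
The sum of these limits is $\cQ_\sigma+O(\vartheta^2)$, up to the error in Lemma \ref{filter}. This proves \eqref{pump}. \qed

\section{Realization of prescribed dynamics}
\subsection{Admissible domains}\label{s:adm}
Given $r$ simple positive eigenvalues, let $\varphi=(\varphi_{k_1},\dots,\varphi_{k_r})$ be their eigenfunctions. For smooth $\Sigma$ put
\[
\Phi_\Sigma(h,a)=\overline{\Sigma(h+a\cdot\varphi)},\qquad (h,a)\in\R\times\R^r.
\]
If $\sigma=\Sigma'$ and $I=\{k_1,\dots,k_r\}$, then
\begin{equation}\label{grad}
\Pi\,\sigma(h+a\cdot\varphi)=\nabla_a\Phi_\Sigma(h,a)\cdot\varphi .
\end{equation}
We say that $\Omega$ has property $(P_{m,J})$ if there are $r=2m+2$ simple positive eigenvalues and points $a^{(1)},\dots,a^{(J)}\in\R^r$ such that the Taylor polynomials of degree $m$ of $\Phi_\Sigma$ at the $J$ points $(0,a^{(i)})$ can be prescribed arbitrarily by the choice of $\Sigma\in C_c^\infty(\R)$. We call $\Omega$ \emph{admissible} if it has $(P_{m,J})$ for all $m,J\ge1$. The points $a^{(i)}$ are necessarily distinct. Since the condition on them is open, we may assume that none of their coordinates vanishes.

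\begin{lemma}\label{interval}
Every bounded interval is admissible.
\end{lemma}
\begin{proof}
We may take $\Omega=(0,\pi)$ and $\varphi=(\cos k_jx)_{j\le r}$, since the normalization plays no role. Put $a^*=(1,\dots,1,r)$. We call a set in $\R^r$ \emph{determining} if no nonzero polynomial of degree at most $m$ vanishes on it. Such a set contains a finite determining subset, and this subset remains determining under small perturbations.

\emph{Step 1: many critical points.} Consider
\[
\mathcal C=\Big\{\tau\in(-\tfrac\pi2,\tfrac\pi2)^r:\ \tau_1>0,\ \sum_{j\ge2}a_j^*\sin\tau_j=0\Big\}.
\]
We claim that $\{(\cos\tau_j)_j:\tau\in\mathcal C\}$ is determining. Fix $\cos\tau_1,\dots,\cos\tau_{r-1}$ in $(0,1)$. As the signs of $\tau_2,\dots,\tau_{r-1}$ vary, the sum of their sines takes at least $r-1$ values. Hence $\cos\tau_r$ takes at least $(r-1)/2>m$ values. A polynomial of degree at most $m$ that vanishes on our set thus vanishes on an open family of parallel lines, and is zero.

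Choose finitely many $\tau^l\in\mathcal C$ whose cosine vectors are determining. After a small perturbation, $\pi$ and the numbers $\tau_1^l$ are rationally independent. By Weyl's equidistribution theorem, for $\eta>0$ and large $M$ there are distinct integers $k_2,\dots,k_r\in[M,(1+\eta)M]$ with $k_j\tau_1^l$ within $\eta$ of $\tau_j^l$ modulo $2\pi$, for all $j\ge2$ and all $l$. Put $k_1=1$. As $\eta\to0$ and $M\to\infty$,
\[
a^*\cdot\varphi(\tau_1^l+s/M)\to\cos\tau_1^l+\sum_{j\ge2}a_j^*\cos(\tau_j^l+s)\quad\text{in }C^2([-1,1]).
\]
The limit has a positive nondegenerate maximum at $s=0$. So, for suitable frequencies, $a^*\cdot\varphi$ has nondegenerate interior critical points $x_l$, with positive values, such that $\{\varphi(x_l)\}$ is determining. We call these points \emph{marked}. They persist, with the same properties, for $a$ near $a^*$.

\emph{Step 2: distinct critical values.} The function $a\cdot\varphi$ is a polynomial in $\cos x$. Vary only $a_1$. For all but finitely many $a_1$, the derivative of this polynomial has simple roots, none equal to $\pm1$. The critical values of $a\cdot\varphi$ on $[0,\pi]$, including those at the endpoints, are then smooth in $a_1$. The value at the critical point $x$ has derivative $\cos x$, and these derivatives are distinct. Hence we can fix $a$ near $a^*$ for which all critical values are distinct.

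Put $a^{(i)}=s^ia$, with $s>1$ outside a finite set. Then the value of $a^{(i)}\cdot\varphi$ at a marked point is taken at no other critical point of any of the functions $a^{(i')}\cdot\varphi$.

\emph{Step 3: duality.} Suppose that the Taylor polynomials cannot be prescribed arbitrarily. Then there are homogeneous polynomials $P_{ij}$ of degree $j\le m$ in $r+1$ variables, not all zero, such that
\[
\sum_{i,j}\int_0^\pi P_{ij}(1,\varphi(x))\,\Sigma^{(j)}(a^{(i)}\cdot\varphi(x))\,dx=0\quad\text{for all }\Sigma\in C_c^\infty(\R).
\]
Take $P_{ij}\ne0$ with $j$ maximal, and a marked point $x_l$ with $P_{ij}(1,\varphi(x_l))\ne0$. Let $\zeta$ be a cutoff that equals $1$ near $a^{(i)}\cdot\varphi(x_l)$ and whose support contains no other critical value. Put $\Sigma(z)=\zeta(z)e^{\sqrt{-1}\,\omega z}$. By stationary phase, the modulus of the left side is $(c+o(1))\,\omega^{j-1/2}$ as $\omega\to\infty$, with $c>0$. This is a contradiction.
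\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{interval} and Baire's theorem, it suffices to show that each $(P_{m,J})$ is open and dense when $n\ge2$. By the Weierstrass theorem we may use polynomial $\Sigma$ in its definition. So $(P_{m,J})$ says that, for some simple eigenvalues, points $a^{(i)}$ and polynomials $\Sigma$, a certain determinant is nonzero. This determinant is a polynomial in finitely many means of products of the eigenfunctions.

\emph{Openness.} Let $\varrho$ be positive and Lipschitz. The map $x\mapsto\varrho(x/|x|)x$ pulls the eigenvalue problem back to the unit ball, with bounded, uniformly elliptic coefficients that are continuous functions of $(x/|x|,\varrho,\nabla\varrho)$. Suppose $\varrho_j\to\varrho$ uniformly, with gradients bounded and converging almost everywhere. By Rellich's theorem the resolvents converge in $\mathcal L(L^2)$. Hence simple eigenvalues persist and their eigenfunctions converge in $L^2$. The eigenfunctions are uniformly bounded by Moser's estimate, so the determinant converges. Thus $(P_{m,J})$ is open for this convergence.

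A box whose inverse squared side lengths are rationally independent has simple spectrum. By Lemma \ref{interval}, applied to the eigenfunctions that depend on one variable, it has $(P_{m,J})$. By openness, so does $\Omega_{\varrho_0}$ for some smooth $\varrho_0$.

\emph{Density.} Let $\varrho>0$ be smooth. Take a smooth diffeomorphism $\Psi:\bar\Omega_{\varrho_0}\to\bar\Omega_\varrho$ that maps each ray from the origin increasingly into itself and is a dilation near the origin. For $t\in[0,1]$, the diffeomorphism $(1-t)\,\mathrm{id}+t\Psi$ maps $\Omega_{\varrho_0}$ onto $\Omega_{(1-t)\varrho_0+t\varrho}$. The pulled back eigenvalue problems have smooth coefficients, analytic in $t$.

By the Rellich-Kato theorem \cite[Chapter VII]{Ka}, the eigenvalues and a complete orthonormal system of eigenfunctions can be labeled so as to be analytic on $[0,1]$. By elliptic regularity the eigenfunctions are analytic with values in $C(\bar\Omega_{\varrho_0})$. Our $r$ branches are simple at $t=0$, hence for all but countably many $t$. The determinant is analytic and nonzero at $t=0$. Thus $(P_{m,J})$ holds for values of $t$ arbitrarily close to $1$.
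\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $\delta'$ be given by Lemma \ref{IM}. Choose a polynomial map $G_0:\R^N\to\R^N$ that is close to $g\circ\pi_0$ in $C^1(\mathcal T)$, with an error much smaller than $\delta'$. Choose $J\ge3$ with $\rho^J$ much smaller than $\delta'$, and $m\ge\max\{2,N,\deg G_0+1\}$. Let $\varphi$ and $a^{(i)}$ be given by $(P_{m,J})$, and put $a^{(J+1)}=a^{(1)}$.

Write $\xi=(\xi',\xi'',\xi''')\in\R^N\times\R^N\times\R^{r-2N}$, and define
\[
P_1=\xi''\cdot G_0(\xi')+Lh\xi_r,\qquad P_i=\tfrac12|\xi''|^2\quad(1<i<J),\qquad P_J=\xi'\cdot\xi''.
\]
The constant $L$ is needed only for Theorem \ref{T2}; here we take $L=0$. The gradients in $\xi$ act successively as
\begin{equation}\label{prog}
\xi\mapsto\big(DG_0(\xi')^{\top}\xi'',\,G_0(\xi'),\,(0,\dots,0,Lh)\big)\mapsto(0,G_0(\xi'),0)\mapsto\cdots\mapsto(G_0(\xi'),0,0).
\end{equation}

For $\eta>0$, choose $\Sigma$ such that the Taylor polynomial of $\Phi_\Sigma$ at $(0,a^{(i)})$ is
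\[
a^{(i+1)}\cdot(a-a^{(i)})+\eta^2P_i\Big(\frac h\eta,\frac{a-a^{(i)}}\eta\Big).
\]
We use a fixed linear right inverse to do so, which gives $\|\Sigma\|_{C^{m+1}}\le C\eta^{2-m}$. Taylor's formula then yields
\begin{equation}\label{zoom}
\nabla_a\Phi_\Sigma(\eta\tilde h,a^{(i)}+\eta\xi)=a^{(i+1)}+\eta\big(\nabla_\xi P_i(\tilde h,\xi)+O(\eta)\big),
\end{equation}
where the error is measured in $C^1$ on bounded sets of $(\tilde h,\xi)$. Put $\sigma=\Sigma'$, and introduce coordinates on $\Gamma$ by
\begin{equation}\label{coord}
w=\Big(\eta\tilde h,\ \eta_1\tilde p,\ E^{-1}\big((a^{(1)}+\eta\xi)\cdot\varphi\big)+\eta_1\tilde q\Big),\qquad\Pi\tilde q=0.
\end{equation}
Let $\eta\to0$, and then $\eta_1\to0$. By \eqref{grad}, \eqref{prog} and \eqref{zoom}, the iterate $R_\sigma^J$ converges in these coordinates, in $C^1$ on bounded sets, to
\begin{equation}\label{limit}
(\tilde h,\xi,\tilde p,\tilde q)\mapsto\big(\rho^J\tilde h,\ (G_0(\xi'),0,0),\ 0,\ 0\big).
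\end{equation}

Let $Y$ be the space of $(\tilde h,\xi'',\xi''',\tilde p,\tilde q)$, and let $O=\mathcal T\times B_Y$. Fix $\eta$ and $\eta_1$ small. Apply Lemma \ref{key} with high accuracy, on a ball that contains a neighborhood of $O$ and of its first $J$ images under $R_\sigma$. Since the derivatives of $R_\sigma$ are bounded there, $R=R_\eps^J$ is $\delta'$-close to $g\circ\pi$ in $C^1(O)$. Lemma \ref{IM}, with $e=0$, gives $\iota$ and $G$, and \eqref{attr} gives (c).

Solutions starting in $O$ return to it after time $JT+O(\eps)$ and stay near the cycle in between. They are therefore global, positive and bounded. They cross $\Gamma$ near $(U,V)(-t_1)$ exactly once per turn. The intermediate crossings correspond to points near $a^{(2)},\dots,a^{(J)}$, and so lie outside $O$. Hence $R$ is the first return map. The states in $O$ are nonconstant because $a^{(1)}\ne0$. \qed

\subsection{Proof of Theorem \ref{T2}}
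We repeat the construction in Case B, with $J=3$ and $\rho=1$. The variable $\tilde h$ is now neutral in \eqref{limit}, and we use $L$ and $\kappa$ to confine it. Let $Y$ be the space of $(\xi'',\xi''',\tilde p,\tilde q)$, and work on the set $\mathcal T\times[-3,3]\times B_Y$. After changing the sign of $\varphi_{k_r}$ if necessary, we may assume $a_r^{(2)}>0$.

Put $|a|_*^2=\sum_ja_j^2/e_{k_j}(T,t_+)^2$, and let $a^{(i)}+\eta\xi^{(i)}$ be the coefficient vector of $\Pi Eq$ at $R_\sigma^{i-1}w$. Then
\[
\sum_{i=1}^3\cQ_\sigma(R_\sigma^{i-1}w)=\sum_{i=1}^3\Big(\omega_-|a^{(i)}+\eta\xi^{(i)}|^2+\omega_+|a^{(i+1)}+\eta\xi^{(i+1)}|_*^2\Big)+O(\eta_1^2).
\]
By \eqref{prog} and \eqref{zoom}, $\xi_r^{(2)}=L\tilde h+O(\eta)$, while all other components of the $\xi^{(i)}$ are bounded independently of $L$ once $\eta$ is small. Hence, for small $\eta$ and then small $\eta_1$,
\[
\Big|\sum_{i=1}^3\cQ_\sigma(R_\sigma^{i-1}w)-Q_0-\eta c_1L\tilde h\Big|\le C_1\eta,\qquad Q_0=\sum_{i=1}^3\big(\omega_-|a^{(i)}|^2+\omega_+|a^{(i)}|_*^2\big).
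\]
The constants $c_1=2a_r^{(2)}\big(\omega_-+\omega_+e_{k_r}(T,t_+)^{-2}\big)>0$ and $C_1$ do not depend on $L$.

Choose $\kappa=Q_0/(3c_0)$ and $L>2(C_1+1)/c_1$. Fix $\eta$ and $\eta_1$, and apply Lemma \ref{key} with high accuracy. By \eqref{pump}, the increment of $H(\overline u,\overline v)$ over three turns differs from $\eps^2\eta c_1L\tilde h$ by at most $\eps^2\eta(C_1+1)$. For $\frac12\le|\tilde h|\le3$ it therefore has the sign of $\tilde h$.

The differential of $H$ is conserved by the variational ODE, and equals $(0,\gamma-\theta/V_-)$ at $t=0$. So, for small $\eps$, the restriction of $H(\overline u,\overline v)$ to the relevant part of $\Gamma$ is a strictly decreasing function of $\tilde h$ alone. Thus $R=R_\eps^3$ decreases $\tilde h$ when $\tilde h\ge\frac12$ and increases it when $\tilde h\le-\frac12$. By \eqref{limit} it changes $\tilde h$ by less than $\frac12$. Consequently $R$ maps $O=\mathcal T\times[-1,1]\times B_Y$ into its interior.

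Using a fixed cutoff in $\tilde h$, we extend $R|_O$ to a map on $\mathcal T\times\R\times B_Y$ that equals $\hat g\circ\pi$ for $|\tilde h|\ge3$ and is $\delta'$-close to $\hat g\circ\pi$ in $C^1$. We apply Lemma \ref{IM} with $e=1$, and restrict $\iota$ and $G$ to $\cM\times[-1,1]$. Properties (a)-(c) follow as before. Since $\eps$ is any sufficiently small number and $K=\mu/(\kappa\eps^2)$, every sufficiently large $K$ is covered. \qed

\section{Applications and spatio-temporal patterns}
\subsection{Rosenzweig-MacArthur kinetics}
Let
\begin{equation}\label{RM}
F(v)=\frac v{1+v},\qquad f(v)=\mu v\Big(1-\frac vK\Big),\qquad\alpha=0,\qquad 0<\frac\theta{\gamma-\theta}<\frac{K-1}2 .
\end{equation}
The ODE has a unique limit cycle, and the integral of the divergence along it is negative \cite{Ch,LC}. Thus (H2) holds. The values $K=4$, $\gamma=2$, $\theta=\mu=1$ used in \cite{JW21} satisfy \eqref{RM}.

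\begin{proposition}
Let $\Omega$ be admissible, let $D,\delta>0$, and assume \eqref{RM}. Each of the following occurs in \eqref{sys} for some smooth nonincreasing motility satisfying \eqref{flat}:
\begin{itemize}
\item any prescribed number of coexisting, orbitally asymptotically stable, spatially nonconstant periodic solutions;
\item an attractor on which the return map is conjugate to a prescribed hyperbolic automorphism of a torus;
\item an invariant set on which the return map is conjugate to the restriction of a prescribed diffeomorphism of a closed manifold to a hyperbolic set.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Theorem \ref{T1} to a circle diffeomorphism with many hyperbolic sinks, to the automorphism, or to the given diffeomorphism. Hyperbolic sinks, Anosov diffeomorphisms and hyperbolic sets persist up to conjugacy under $C^1$-small perturbations \cite[Chapter 18]{KH}.
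\end{proof}

\subsection{Lotka-Volterra kinetics}
\begin{proposition}
Let $\Omega,D,\gamma,\theta,\mu$ be as in Theorem \ref{T2}, and let $\delta,h_0>0$. For every sufficiently large $K$ there is a smooth nonincreasing motility satisfying \eqref{flat} for which a return map of \eqref{sys} has topological entropy greater than $h_0$ on an attracting set of spatially nonconstant states.
\end{proposition}
\begin{proof}
Let $g$ be an automorphism of the two-torus with spectral radius greater than $e^{h_0}$. If $\delta$ is small, the map given by Theorem \ref{T2} is homotopic to $g\times\mathrm{id}$. Its entropy is at least the logarithm of the spectral radius of its action on the first homology group \cite{Man}.
\end{proof}

These patterns cannot be detected through steady states. The coexistence state is linearly stable for every motility \cite[Section 5.2]{JW21}, and the next observation shows that there is no other positive steady state. Its proof is a weighted, stationary version of the Lyapunov computation in \cite{JW17,JW21}.

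\begin{proposition}
Let $\Omega$ be any smooth bounded domain, $\alpha=0$ and $D>0$. Let $d>0$ and $\chi\ge0$ be $C^1$. Assume (H1), that $F'>0$, and that $\phi=f/F$ is strictly decreasing. Suppose $\gamma F(v_*)=\theta$ and $u_*=\phi(v_*)>0$. Then $(u_*,v_*)$ is the only positive steady state of \eqref{KO} with Neumann conditions.
\end{proposition}
\begin{proof}
Put $a(v)=\exp\int_{v_*}^v\chi/d$ and $z=u/a(v)$, so that $d\nabla u-u\chi\nabla v=da\nabla z$. Multiply the first equation by $1-u_*/z$ and the second by $\gamma(1-F(v_*)/F(v))$. Integrating and adding, we find
\[
u_*\int_\Omega\frac{da|\nabla z|^2}{z^2}+D\theta\int_\Omega\frac{F'(v)|\nabla v|^2}{F(v)^2}=\gamma\int_\Omega\big(F(v)-F(v_*)\big)\big(\phi(v)-u_*a(v)\big).
\]
The function $\phi-u_*a$ is strictly decreasing and vanishes at $v_*$. So the right side is negative unless $v\equiv v_*$, and in that case $u\equiv u_*$.
\end{proof}

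\subsection{Limits of the results}
The motilities constructed here are large, and they are steep in two thin layers. The resulting patterns have small amplitude, and they attract an open set of initial data rather than all data. We do not prove that the particular motilities simulated in \cite{JW21} are chaotic. It also remains open whether Theorem \ref{T1} holds in every smooth domain, and whether Theorem \ref{T2} holds for every $K>\theta/\gamma$.

\end{document}
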